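\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\bg}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}

\title[Sharp decay toward spiky patterns]{Sharp Decay toward Spiky Patterns for a Chemotaxis--Consumption Model in the Full Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the planar spikes of a chemotaxis--consumption system with motility $w^p$ and sensitivity parameter $\alpha$ on $\mathbb R_+\times\mathbb T^{n-1}$. We prove that they are nonlinearly stable in every dimension and for every $\alpha>1$, which is the whole range in which they exist. Smallness is measured in a weighted supremum norm that contains no derivatives. A mass perturbation with tail $x_1^{-\sigma}$, where $1\le\sigma<2+1/(\alpha-1)$, decays at the sharp rate $t^{-\sigma(\alpha-1)/(2\alpha)}$. In particular, data whose ratio to a spike is uniformly close to one converge to the spike of their own mass. The convergence of the chemical is uniform relative to the steady profile if $\sigma>1$, and we show that this fails for $\sigma=1$. The previous result, due to Chang, Xu and Xu, gives convergence without a rate for $n=3$, $\alpha\ge2$ and zero-mass perturbations that are small in a weighted $H^2$ space.

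Our perturbations may have infinite energy. The proof combines a comparison principle for the chemical, a frozen-coefficient estimate in the region where the cells have barely moved, and an $L^1$ decay estimate for the linearized system near the boundary.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega=\mathbb R_+\times\mathbb T^{n-1}$, $n\ge1$, with points $x=(x_1,x')$. This paper concerns the system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
u_t&=\nabla\cdot\big(w^p\nabla u-(\alpha-1)p\,uw^p\nabla\log w\big),\\
w_t&=D\Delta w-uw,
\end{aligned}\right.
\end{equation}
for a cell density $u\ge0$ and a chemical concentration $w>0$. The parameters satisfy $p,D,b>0$ and $\alpha>1$, and the side conditions are
\begin{equation}\label{eq:side}
\left\{
\begin{aligned}
&(u,w)|_{t=0}=(u_0,w_0),\\
&u_{x_1}-(\alpha-1)p\,u(\log w)_{x_1}=0,\quad w=b\qquad\text{on }x_1=0,\\
&(u,w)\to(0,0)\qquad\text{as }x_1\to\infty.
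\end{aligned}\right.
\end{equation}
For each mass $\lambda>0$ there is an explicit planar steady state $(U,W)$, which peaks at the wall $x_1=0$ and has algebraic tails. The restriction $\alpha>1$ is necessary: a nontrivial planar steady state has $U=cW^{(\alpha-1)p}$, and this cannot decay together with $W$ if $\alpha\le1$.

For constant motility, boundary spikes on the half-line were constructed and shown to be stable by Carrillo, Li and Wang \cite{CLW}, using antiderivatives and weighted energies. Convergence rates for that model were studied by Song and Li \cite{SL23}, and bounded multi-dimensional domains in \cite{CLWY}. Signal-dependent motilities on the half-line were treated by Song and Li \cite{SL22} and, for \eqref{eq:model}, by Song, Li and Zhang \cite{SLZ}. For a related model in bounded domains with large $D$, where the motility does not degenerate, Cheng, Lai and Song \cite{CLS} obtained exponential convergence to the steady state selected by the mass.

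The closest work is that of Chang, Xu and Xu \cite{CXX}. For $n=3$ and $\alpha\ge2$ they proved that $u-U$, $w/W-1$ and $\nabla\log(w/W)$ tend to zero uniformly. Their data are small in a weighted $H^2$ norm of $(u_0-U,\nabla\log(w_0/W))$ and satisfy two zero-mass conditions and nonlinear compatibility conditions. No rate is given.

We treat all $\alpha>1$ and all $n$, for a strictly larger class of data, and obtain sharp rates. We also determine the tail exponent at which the conclusion $\|w/W-1\|_\infty\to0$ of \cite{CXX} stops being true.

\subsection{Main difficulties and proof strategy}
By time $t$ the chemical has diffused over a distance $\sqrt t$. The cells have equilibrated only up to the shorter distance
\begin{equation}\label{eq:ell}
\ell(t)=(1+t)^{\frac{\alpha-1}{2\alpha}}
\end{equation}
from the wall. The proof is organized around this separation of scales.

\medskip
\noindent\emph{1. Infinite energy.}
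The energy of \cite{CXX} can be infinite for our data. We cut off the mass perturbation at $x_1\sim K\ell(t)$ and use the linearized system only for the inner part. The resulting errors are small for large $K$. This is in the spirit of the inner--outer gluing method; see \cite{DDDMW}.

\medskip
\noindent\emph{2. The motility need not stay comparable to $W^p$.}
For critical tails, $\log(w/W)$ can be unbounded in time. A barrier that involves both length scales bounds $w/W$ and $W/w$ by a small power of $1+x_1/\ell$. For $x_1\gg\ell$ we test the density equation with a frozen-coefficient heat kernel, as in Levi's parametrix method. This gains a fixed power of $\ell/x_1$, which absorbs the loss. No weighted Sobolev embedding is used, and so the condition $\alpha\ge2$ disappears.

\medskip
\noindent\emph{3. The sharp rate at the wall.}
The weighted Neumann inverse of \cite{CXX} cancels the linear coupling in the energy. We observe that it also makes the linearized operator sectorial. The resulting bounds miss the sharp rate by a factor $\ell^{1/2}$. We recover this factor by comparing the solution with an explicit stationary mode, whose amplitude is fixed by mass conservation.

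\medskip
The results are stated in Section~\ref{sec:prelim}, and the problem is rescaled in Section~\ref{sec:reform}. Section~\ref{sec:apriori} contains the a priori estimates, and Section~\ref{sec:proof} completes the proofs. The scalar parabolic estimates are in Appendix~\ref{app:scalar}, and the linearized system is studied in Appendix~\ref{app:linear}.

\medskip
\noindent\textbf{Notation.} The torus carries its probability measure, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. The relation $A\sim B$ means $cB\le A\le CB$. Constants may depend on $n,p,\alpha,D,b,\lambda,\sigma$; further dependence is shown by subscripts. Balls are taken in the universal cover of $\Omega$, and
\[
Q_r(x,t)=(B_r(x)\cap\Omega)\times(\max\{0,t-r^2\},t].
\]
We fix a smooth nonincreasing $\zeta_0$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\section{Preliminaries and main theorem}\label{sec:prelim}
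\subsection{The spiky steady state}
Set
\[
\chi=(\alpha-1)p,\qquad k=\frac2\chi,\qquad \gamma=pk=\frac2{\alpha-1},\qquad \beta=2+\gamma,\qquad a=\frac{\lambda}{Dk(k+1)}.
\]
Then $\ell=(1+t)^{1/\beta}$, and the spike of mass $\lambda$ is \cite{SLZ,CXX}
\begin{equation}\label{eq:spike}
U=U_\lambda=\lambda a(1+ax_1)^{-2},\qquad W=W_\lambda=b(1+ax_1)^{-k}.
\end{equation}

\subsection{Perturbation variables and transversal modes}
Let $P_0$ be the average over $\mathbb T^{n-1}$ and let $P_{\ne}=I-P_0$. We use the variables
\[
\phi=u-U,\qquad \Phi=\int_0^{x_1}P_0\phi\dd x_1,\qquad \theta=\frac wW-1,\qquad \psi=-\nabla\log\frac wW .
\]
A subscript $0$ on these variables denotes the initial value.

\subsection{Weighted spaces}
We call the data \emph{admissible} if $0\le u_0\in L^\infty$, $\log(w_0/W)\in W^{1,\infty}$, and $w_0=b$ on the wall. The Lipschitz bound is only qualitative and does not enter the constants in our theorems. The size of the data is
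\[
N_\sigma=\|(1+x_1)^\sigma\phi_0\|_\infty+\|(1+x_1)^\sigma\Phi_0\|_\infty+\|(1+x_1)^{\sigma-1}\theta_0\|_\infty .
\]
If $N_\sigma$ is finite, then $\lambda$ is the mass of $u_0$.

A \emph{solution} on $[0,T]$ is a weak solution with $u\ge0$ and $\nabla u\in L^2_{\rm loc}(\overline\Omega\times[0,T])$ for which $u$, $\log(w/W)$ and $\psi$ are bounded. Scalar parabolic regularity, applied to the two equations in turn, shows that it is classical up to the wall for $t>0$. The far-field condition on $u$ will follow from the estimates.

\subsection{Main theorem}
\begin{Thm}\label{thm:main}
Let $n\ge1$, $\alpha>1$, $p,D,b,\lambda>0$ and $1\le\sigma<2+\frac1{\alpha-1}$. There are $\eps_0,C>0$, locally uniform in $\lambda$, with the following property. For admissible data with $N_\sigma\le\eps\le\eps_0$, problem \eqref{eq:model}--\eqref{eq:side} has a unique global solution. With $\ell$ as in \eqref{eq:ell},
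\begin{equation}\label{eq:main1}
|u-U|+|\Phi|\le C\eps\,(x_1+\ell)^{-\sigma}\quad(t\ge0),\qquad
\Big\|\nabla\log\frac wW\Big\|_\infty\le C\eps\,\ell^{-\sigma}\quad(t\ge1).
\end{equation}
Moreover, the following hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] If $\sigma>1$, then $\|w/W-1\|_\infty\le C\eps\,\ell^{1-\sigma}$.
\item[(ii)] If $\sigma=1$, then $|w/W-1|\le C\eps(1+x_1)/\ell$ and $\|w-W\|_\infty\le C\eps\,\ell^{-\min\{1,k\}}$.
\item[(iii)] If in addition $|\phi_0|\le\eps(1+x_1)^{-1-\sigma}$, then
\[
\|u/U-1\|_\infty\le C\eps\,\ell^{1-\sigma},\qquad \|u-U\|_1\le C\eps\,\ell^{-\sigma}.
\]
\end{enumerate}
\end{Thm}

The endpoint $\sigma=1$ gives a statement with no mass condition and no decay of the relative perturbation.

\begin{Cor}\label{cor:relative}
Let $n\ge1$, $\alpha>1$ and $p,D,b,\lambda>0$. Suppose that the data are admissible and that
\[
\eps=\|u_0/U_\lambda-1\|_\infty+\|w_0/W_\lambda-1\|_\infty
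\]
is sufficiently small. Then the solution is global and $\sup_t\|u/U_\lambda-1\|_\infty\le C\eps$. With $\lambda'=\int_\Omega u_0\dd x$, we have $w\to W_{\lambda'}$ uniformly and
\[
\|u-U_{\lambda'}\|_1+\|u-U_{\lambda'}\|_\infty+\|\nabla\log(w/W_{\lambda'})\|_\infty\le C\eps\,t^{-\frac{\alpha-1}{2\alpha}},\qquad t\ge1 .
\]
\end{Cor}

The next theorem shows that the exponents $\sigma$ and $\sigma-1$ are sharp, and that uniform relative convergence of $w$ requires $\sigma>1$.

\begin{Thm}\label{thm:sharp}
For all parameters as in Theorem~\ref{thm:main} and every $\eps\in(0,\eps_0]$, there are smooth planar data with $w_0=W$, $u_0=U$ near the wall, $N_\sigma\le\eps$ and $|\phi_0|\le\eps(1+x_1)^{-1-\sigma}$, such that
\[
\liminf_{t\to\infty}\ell^\sigma\|u-U\|_1>0,\qquad
\limsup_{t\to\infty}\ell^\sigma\|\psi\|_\infty>0,\qquad
\limsup_{t\to\infty}\ell^{\sigma-1}\|w/W-1\|_\infty>0.
\]
If $\sigma=1$, then even $\limsup_{t\to\infty}\|\log(w/W)\|_\infty/\log t>0$.
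\end{Thm}

\begin{Rem}
Theorem~\ref{thm:main} covers the small data of \cite{CXX}, where $n=3$ and $\gamma\le2$. Write $r=1+x_1$. Their norm $N(0)$ controls $r^{1+\gamma/2}(\phi_0,\nabla_{x'}^2\phi_0)$ and $r^{1-\gamma/2}\partial_{x_1}^2\phi_0$ in $L^2$. The Sobolev inequality on a slab of width $h=r^{-\gamma/2}$ gives
\[
\sup|\phi_0|^2\le Ch^{-1}\int\big(\phi_0^2+|\nabla_{x'}^2\phi_0|^2+h^4|\partial_{x_1}^2\phi_0|^2\big)\dd x\le CN(0)^2r^{-2-\gamma/2}.
\]
Their norm also bounds $r^{1+\gamma/2}|\Phi_0|$, $r^{1/2}|\theta_0|$ and $r|\psi_0|$; see \cite[Remark 3.1, Lemma A.2]{CXX} for the last two. Hence $N_\sigma\le CN(0)$ for $\sigma=1+\gamma/4$. By uniqueness, their solutions satisfy
\[
\|u-U\|_\infty+\|\psi\|_\infty=O\big(t^{-\frac{2\alpha-1}{4\alpha}}\big),\qquad \|w/W-1\|_\infty=O\big(t^{-\frac1{4\alpha}}\big).
\]
\end{Rem}

\begin{Rem}
The upper bound on $\sigma$ comes from the method. Data that decay faster are covered with any admissible $\sigma$. We do not prove convergence for large data.
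\end{Rem}

\section{Reformulation of the original problem}\label{sec:reform}
\subsection{The rescaled perturbation equations}
Replace $(x_1,x',t,u,w)$ by
\[
\big(y=1+ax_1,\ ax',\ Da^2t,\ u/(Da^2),\ w/b\big).
\]
From now on $\Omega=\{y>1\}$. The mass $\lambda$ enters only through the period of the torus, and all constants below are uniform for periods in a compact subset of $(0,\infty)$. The function $\ell=(1+t)^{1/\beta}$ of the new time is comparable to the old one. We have
\[
U=k(k+1)y^{-2},\qquad W=y^{-k},\qquad V:=-(\log W)_y=k/y,\qquad U_y+\chi UV=0 .
\]
Put $\Theta=1+\theta$ and $v=Ve_1+\psi$, and define
\[
m_0=\frac{b^p}{D}\,y^{-\gamma},\qquad m=m_0\Theta^p,\qquad M=m_0U\sim y^{-\beta},\qquad \cL=\partial_t-\Delta+2V\partial_y .
\]
Then $\nabla m=-pmv$ and $\psi=-\nabla\theta/\Theta$, and the system becomes
\begin{equation}\label{eq:pert}
\phi_t=\nabla\cdot J,\qquad J=m\big(\nabla\phi+\chi v\phi+\chi U\psi\big),\qquad \cL\theta=-\Theta\phi,
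\end{equation}
with $J_1=\theta=0$ at $y=1$. The linear part of the flux is
\[
J_0[\phi,\theta]=M\nabla\Big(\frac\phi U-\chi\theta\Big)=m_0(\nabla\phi+\chi V\phi e_1)-\chi M\nabla\theta .
\]
The operator $\mathcal R=(0,\nabla_{x'}\Delta_{x'}^{-1}P_{\ne})$ has an integrable kernel on the torus; for $n=1$ it is zero. Thus $\bF=\Phi e_1+\mathcal R\phi$ satisfies
\begin{equation}\label{eq:F}
\nabla\cdot\bF=\phi,\qquad F_1|_{y=1}=0,\qquad |\bF|\le|\Phi|+C\sup_{x'}|\phi| .
\end{equation}
Also $\Phi_t=P_0J_1$.

\subsection{The two scales and the bootstrap norm}
Fix the exponents
\[
\iota=\tfrac1{20}\min\{1,\gamma,k,2+\tfrac\gamma2-\sigma\},\qquad \mu=\frac{\iota}{3+2p},\qquad q=\frac\beta2+\iota ,
\]
and introduce the functions
\[
z=1+\frac y\ell,\qquad \varrho=\min\{y,\sqrt{1+t}\},\qquad \hat z=1+\frac\varrho\ell\le z,
\]
\[
\varpi=(y+\ell)^{-\sigma},\qquad \omega_0=\varpi\min\{1,z^q/y\},\qquad \omega_1=\ell^{1-\sigma}y^{-2}.
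\]
The bootstrap norm is
\[
X(T)=\sup_{\Omega\times[0,T]}\Big(\frac{|\Phi|}{\varpi}+\frac{|\phi|}{\omega_0}\Big).
\]
Since $q>1$, we have $\omega_0\sim\varpi\sim y^{-\sigma}$ on each bounded time interval. In particular $X(0)\le C\eps$. By \eqref{eq:F}, $|\bF|\le CX(T)\varpi\le CX(T)/y$.

\section{A priori estimates}\label{sec:apriori}
In this section we consider a solution on $[0,T]$ with $N_\sigma\le\eps$ and
\begin{equation}\label{eq:boot}
Y:=\eps+X(T)\le\delta,
\end{equation}
where $\delta$ is small. No constant depends on $T$.

\subsection{The chemical concentration}
\begin{Lem}\label{lem:barrier}
There are positive functions $G,H$ of $(y,t)$, with $G$ smooth, such that
\begin{gather}
\cL G\ge cH,\qquad \varrho^2H\le CG,\qquad |\nabla G|+(1+G)\varpi\le C\varrho H,\label{eq:G1}\\
G(y,0)\ge cy^{1-\sigma},\qquad G\le C\ell^{-\sigma}\varrho\,\hat z^{\mu-1},\qquad G\le C\ell^{1-\sigma}\ \text{ if }\sigma>1.\label{eq:G2}
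\end{gather}
Both functions change by a bounded factor when $y$ and $1+t$ do.
\end{Lem}
\begin{proof}
Let $\xi=y/\sqrt{1+t}$, and set
\[
(\bar\sigma,\nu)=\Big(\sigma,\frac{\sigma-1}\beta\Big)\ \text{ if }\sigma>1,\qquad
(\bar\sigma,\nu)=\Big(1-\mu,-\frac{\mu\gamma}{2\beta}\Big)\ \text{ if }\sigma=1.
\]
The function $\Pi(s)=\int_0^s(1+r)^{-\bar\sigma}\dd r$ is concave. Since $\sqrt{1+t}/\ell=\ell^{\gamma/2}\ge1$,
\begin{equation}\label{eq:match}
\ell^{1-\sigma}\Pi(y/\ell)\sim(1+t)^{-\nu}\qquad\text{when }\xi\sim1.
\end{equation}
For any profile $\Upsilon$ we have $\cL[(1+t)^{-\nu}\Upsilon(\xi)]=(1+t)^{-\nu-1}\mathcal M\Upsilon$, where
\[
\mathcal M\Upsilon=-\Upsilon''+\Big(\frac{2k}\xi-\frac\xi2\Big)\Upsilon'-\nu\Upsilon .
\]
For $\Upsilon_0=\xi(1+\xi)^{-\sigma}$, the ratio $\mathcal M\Upsilon_0/\Upsilon_0$ is asymptotic to $2k\xi^{-2}$ at zero and tends to $(\sigma-1)/2-\nu>0$ at infinity. For $\Upsilon_1=\xi^{1+2k}e^{-\xi^2/4}$ we have $\mathcal M\Upsilon_1=(1-\nu)\Upsilon_1>0$. Hence, for large $A_1$, the profile $\Upsilon=\Upsilon_0+A_1\Upsilon_1$ satisfies
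\[
\Upsilon\sim\Upsilon_0,\qquad \xi|\Upsilon'|\le C\Upsilon,\qquad \mathcal M\Upsilon\ge c(1+\xi^{-2})\Upsilon .
\]
Define
\begin{align*}
G&=\ell^{1-\sigma}\Pi(y/\ell)\zeta_0(\xi)+A_2(1+t)^{-\nu}\Upsilon(\xi),\\
H&=\ell^{-\sigma}y^{-1}\Pi'(y/\ell)\mathbf 1_{\xi\le1}+\varrho^{-2}(1+t)^{-\nu}\Upsilon(\xi).
\end{align*}
By concavity and \eqref{eq:match}, $\cL$ applied to the first term of $G$ is at least
\[
2k\ell^{-\sigma}y^{-1}\Pi'(y/\ell)\zeta_0(\xi)-C(1+t)^{-\nu-1}\mathbf 1_{\xi\le2}.
\]
Since $\mathcal M\Upsilon\ge c$ for $\xi\le2$, a large $A_2$ gives $\cL G\ge cH$.

The inequality $s\Pi'(s)\le\Pi(s)$ and \eqref{eq:match} give $\varrho^2H\le CG$, $|\nabla G|\le C\varrho H$, and the last assertion of the lemma. They also give $G\le C\ell^{1-\sigma}\Pi(\varrho/\ell)$. Together with $G(y,0)\ge A_2\Upsilon(y)$, this proves \eqref{eq:G2}. Finally, $(1+G)\varpi$ is at most $C\ell^{-\sigma}z^{-\bar\sigma}$ for $\xi\le1$, and at most $C(1+t)^{-\nu-1/2}\xi^{-\sigma}$ for $\xi\ge1$. Both expressions are bounded by $C\varrho H$.
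\end{proof}

The barrier also controls sources in divergence form.

\begin{Lem}\label{lem:comparison}
There is $\delta_1>0$ with the following property. Let $f$ be bounded and continuous on $\overline\Omega\times[0,T]$ and satisfy, in the weak sense,
\[
\cL f+\bb\cdot\nabla f\le\nabla\cdot\bg,\qquad |\bb|\le\delta_1/y,\qquad |\bg|\le A\varrho H .
\]
If $f\le AG$ at $t=0$ and at $y=1$, then $f\le CAG$ everywhere.
\end{Lem}
\begin{proof}
Write $\cL_\bb=\cL+\bb\cdot\nabla$. For small $\delta_1$ we have $\cL_\bb G\ge cH$ and $\cL_\bb y\ge0$. Let $B\ge2A$ and $\eps'>0$, and suppose that $f-BG-\eps'y$ is positive somewhere. It then attains a positive maximum $f_*$ at a point $(x_0,t_0)$ with $y_0>1$ and $t_0>0$.

Let $\varrho_0,H_0$ be the values of $\varrho,H$ at this point, and let $Q=Q_{\varrho_0/2}(x_0,t_0)$. On $Q$ we have $H\sim H_0$ and $\varrho\sim\varrho_0$. Solve $\cL_\bb f_1=\nabla\cdot\bg$ in $Q$ with zero parabolic boundary values. By (P1) of Appendix~\ref{app:scalar}, $|f_1|\le CAH_0\varrho_0^2$. For a small fixed $c_1$, the function
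\[
f-BG-\eps'y-f_1-c_1BH_0\big(|x-x_0|^2+t_0-t\big)
\]
is a subsolution of $\cL_\bb$ in $Q$. On the parabolic boundary it is at most $f_*-cBH_0\varrho_0^2$. Where $y=1$ or $t=0$, this follows from $f-BG\le-BG/2$; elsewhere it follows from the last term. At $(x_0,t_0)$ the function is at least $f_*-CAH_0\varrho_0^2$. The maximum principle forces $B\le CA$. Take $B$ larger than this and let $\eps'\to0$.
\end{proof}

\begin{Lem}\label{lem:chemical}
Under \eqref{eq:boot},
\begin{gather}
|\theta|+|\Theta^{-1}-1|\le CYG,\qquad \Theta+\Theta^{-1}\le C\hat z^\mu,\label{eq:theta}\\
|\nabla\theta|+|\psi|\le CY(1+t^{-1/2})\,\ell^{-\sigma}\hat z^{3\mu-1}.\label{eq:psi}
\end{gather}
Moreover, for each $K\ge1$,
\begin{equation}\label{eq:gradphi}
y|\phi|+y^2|\nabla\phi|\le C_KY\ell^{-\sigma}\qquad\text{if }y\le K\ell,\ t\ge1.
\end{equation}
\end{Lem}
\begin{proof}
\emph{Step 1.} We have $\cL\Theta=-\Theta\phi$ and $\cL\Theta^{-1}\le\Theta^{-1}\phi$. By \eqref{eq:F}, the functions $f_\pm=\Theta^{\pm1}-1$ satisfy
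\begin{equation}\label{eq:fpm}
\cL f_\pm\mp\bF\cdot\nabla f_\pm\le\mp\nabla\cdot\big((1+f_\pm)\bF\big),
\end{equation}
with equality for $f_+=\theta$. The numbers $B_\pm=\sup(1+f_\pm)/(1+G)$ are finite. Lemmas~\ref{lem:barrier} and \ref{lem:comparison} give $f_\pm\le CY(1+B_\pm)G$. Hence $B_\pm\le1+CY(1+B_\pm)$, and so $B_\pm\le2$. This proves \eqref{eq:theta}.

\emph{Step 2.} For $t\le1$, estimate \eqref{eq:P2b} on cylinders of radius $\sqrt t/2$ gives \eqref{eq:psi}. Let $t\ge1/4$ and work on $Q_{\varrho/4}(x,t)$, where each weight is comparable to its value at $(x,t)$. Put $q'=\max\{q,\beta/\gamma\}$. Then
\begin{equation}\label{eq:rhophi}
|\bF|\le CY\varpi,\qquad \varrho|\phi|\le Y\varpi\hat z^{q'}.
\end{equation}
Indeed, either $\varrho=y$ and $\hat z=z$, or $\varrho=\ell^{\beta/2}\le\hat z^{\beta/\gamma}$. Also $\Theta\varpi\le CG/\varrho$ by \eqref{eq:G1}. Apply \eqref{eq:P2a} to \eqref{eq:fpm}, and \eqref{eq:P2b} to $\cL\theta=-\Theta\phi$. On $Q=Q_{\varrho/8}(x,t)$ we obtain, for each finite $P$,
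\begin{equation}\label{eq:two}
\Big(\frac1{|Q|}\int_Q|\nabla\theta|^P\Big)^{1/P}\le C_P\frac{YG}\varrho,\qquad
\varrho^{1/2}[\nabla\theta]_{1/2;Q}\le C\frac{YG}\varrho\,\hat z^{q'} .
\end{equation}
Average over the cylinder of radius $\hat z^{-2q'}\varrho/8$, and take $P=2q'(n+2)/\mu$. This gives $|\nabla\theta|\le CYG\hat z^\mu/\varrho$. Now \eqref{eq:psi} follows from \eqref{eq:G2} and \eqref{eq:theta}.

\emph{Step 3.} The bound on $\phi$ in \eqref{eq:gradphi} follows from the definition of $X$. For the gradient, consider $B_{y/4}(x)\times(t-c_Ky^\beta,t]$, with $c_K$ so small that $c_Ky^\beta\le t/2$. In this cylinder, with constants depending on $K$, we have $m\sim y^{-\gamma}$ and $\varrho\sim y$. By \eqref{eq:psi} and \eqref{eq:two}, also $|\psi|+y^{1/2}[\psi]_{C_x^{1/2}}\le C_KY\ell^{-\sigma}$ there. Rescale space by $y$ and time by $y^\beta$. Then (P3), applied to \eqref{eq:pert}, gives $y|\nabla\phi|\le C_K(\sup|\phi|+Y\ell^{-\sigma}/y)$.
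\end{proof}

\subsection{The density in the outer region}
Let $d=t^{1/2}y^{-\gamma/2}$ be the diffusion length of the cells.

\begin{Lem}\label{lem:outer}
Under \eqref{eq:boot}, the following hold for $y\ge2\ell$:
\begin{gather}
\frac{|\Phi|}\varpi+\frac{|\phi|}{\omega_0}\le C\eps+CYz^{-\iota},\label{eq:out1}\\
|\phi|\le C\eps\omega_0+CY\omega_1,\qquad
|\Phi|\le C\eps\varpi+CY(1+d)\big(z^{\iota-\beta/2}+y^{3\iota-\gamma/2}\big)\omega_1.\label{eq:out2}
\end{gather}
If $|\phi_0|\le C\eps y^{-1-\sigma}$, then in the same region
\begin{equation}\label{eq:out3}
|\phi|\le CY\omega_1,\qquad |\Phi-\Phi_0|\le CYy^{-\sigma}z^{-\iota}.
\end{equation}
\end{Lem}
\begin{proof}
\emph{Step 1.} Fix $(x,t)$ with $y\ge2\ell(t)$, and write $z(s)=1+y/\ell(s)$. By Lemma~\ref{lem:chemical}, Lemma~\ref{lem:freeze} applies to \eqref{eq:pert} with
\[
m_*=m_0(y),\qquad E(s)=Cz(s)^{p\mu},\qquad \Lambda(s)=Cz(s)^{3\mu}(y^{-1}+s^{-1/2}).
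\]
The source satisfies $|\chi v\phi+\chi U\psi|\le C\Lambda(|\phi|+Y\omega_1)$. Hence the error term $I$ of that lemma obeys $I\le C\mathcal T[\sup_S|\phi|+Y\omega_1]$, where
\[
\mathcal T\omega=y^{-\gamma/2}\int_0^t(t-s)^{-1/2}z(s)^\iota\,(y^{-1}+s^{-1/2})\,\omega(y,s)\dd s .
\]
The frozen time $\tau$ satisfies $cd^2z^{-\iota}\le\tau\le Cd^2z^\iota$. We have $d\le Cyz^{-\beta/2}$, and the two sides are comparable if $t\ge1$. For $t\le1$ we have $\omega_0\sim y^{-\sigma}$. Therefore
\begin{equation}\label{eq:volterra}
|\phi|\le C\eps\omega_0+CI,\qquad |\Phi|\le C\eps\varpi+C(1+d)I,\qquad (1+d)\omega_0\le C\varpi z^\iota .
\end{equation}

\emph{Step 2.} Put $r=\ell(t)/\ell(s)$, so that $r\le\min\{(t/s)^{1/\beta},y\}$. Suppose that a weight satisfies $\omega(y,s)\le Cr^q\omega(y,t)$ for $s\le t$. We claim that
\begin{equation}\label{eq:gain}
\mathcal T\omega\le C\big(z^{\iota-\beta/2}+y^{3\iota-\gamma/2}\big)\omega\le Cz^{3\iota-\gamma/2}\omega\le Cz^{-2\iota}\omega .
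\end{equation}
For the part of $\mathcal T$ containing $y^{-1}$, use $z(s)\le rz(t)$ and $q+\iota<\beta$. This gives $Ct^{1/2}y^{-\beta/2}z^\iota\omega$. For the part containing $s^{-1/2}$, use $z(s)\le2y$ and $r^q\le y^{2\iota}(t/s)^{1/2-\iota/\beta}$. This gives $Cy^{3\iota-\gamma/2}\omega$, and the claim follows.

The claim applies to $z^{-j}\omega_0$ for every $j\ge0$. It also applies to $\omega_1\sim y^{-1-\sigma}z^{\sigma-1}$, because $\sigma-1<q$. By the choice of $\iota$,
\[
\mathcal T\omega_1\le Cy^{-1-\sigma}z^{1-2\iota}\le Cz^{-2\iota}\omega_0 .
\]
Thus $I\le CYz^{-2\iota}\omega_0$, and \eqref{eq:volterra} gives \eqref{eq:out1}.

\emph{Step 3.} We show by induction on $j$ that
\[
|\phi|\le C_j\big(\eps\omega_0+Yz^{-2j\iota}\omega_0+Y\omega_1\big)\qquad\text{for }y\ge\ell.
\]
This is clear if $j=0$ or $y\le2\ell$. If $y\ge2\ell(t)$, the slab $S$ lies in $\{y\ge\ell(s)\}$ for all $s\le t$, so \eqref{eq:volterra} and \eqref{eq:gain} give the induction step. Once $2j\iota\ge q$, the middle term is at most $CY\omega_1$. This is the first bound in \eqref{eq:out2}. Inserting it into $I$ gives the second.

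If $|\phi_0|\le C\eps y^{-1-\sigma}$, the initial term in \eqref{eq:fr1} is at most $C\eps\omega_1$, so $\eps\omega_0$ can be omitted from the induction. The initial term in \eqref{eq:fr2} is at most $C\eps\tau^{1/2}y^{-1-\sigma}\le C\eps y^{-\sigma}z^{-\iota}$. This proves \eqref{eq:out3}.
\end{proof}

\begin{Lem}\label{lem:finite}
Under \eqref{eq:boot}, $X(\min\{T,T_0\})\le C_{T_0}\eps$ for every $T_0>0$.
\end{Lem}
\begin{proof}
Constants in this proof depend on $T_0$. Let $B(t)=\sup_{s\le t}\|y^\sigma\phi(s)\|_\infty\le1$. By \eqref{eq:theta}, $\Theta\sim1$. The maximum principle gives $\|\theta(t)\|_\infty\le C(\eps+tB(t))$. Then \eqref{eq:P2b} gives $\|\psi(t)\|_\infty\le C(\eps t^{-1/2}+B(t))$. Since $m_0^{1/2}U\le Cy^{-\sigma}$, estimate \eqref{eq:fr1} yields
\[
B(t)\le C\eps+C\int_0^t(t-s)^{-1/2}\big(B(s)+\eps s^{-1/2}\big)\dd s .
\]
By Gronwall's inequality, $B\le C\eps$. The bound on $\Phi$ follows from \eqref{eq:fr2} for $y\ge2$, and from its definition for $y\le2$.
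\end{proof}

\subsection{The density in the inner region}
\begin{Lem}\label{lem:inner}
Under \eqref{eq:boot}, for $K\ge2$ and $2\le t\le T$,
\[
\int_{y\le K\ell}|\phi|\dd x\le A\ell^{-\sigma},\qquad A=C_K\eps+CK^{-\iota}Y+C_KY^2 .
\]
\end{Lem}
\begin{proof}
\emph{Step 1.} Let $\zeta=(1-\zeta_0(t))\,\zeta_0(y/(K\ell))$ and
\[
\phi^i=\nabla\cdot(\zeta\bF)=\zeta\phi+\zeta_y\Phi .
\]
Let $\theta^i$ be the finite-energy solution of $\cL\theta^i=-\phi^i$ with zero initial and boundary values. It is bounded. Put $\theta^o=\theta-\theta^i$.

Since $|\zeta_y|\le C/y$, the pair $(\zeta\bF,\phi^i)$ satisfies \eqref{eq:rhophi} up to a constant independent of $K$. Lemma~\ref{lem:comparison} and Step 2 of the proof of Lemma~\ref{lem:chemical} therefore apply to $\pm\theta^i$. Hence
\begin{equation}\label{eq:crude}
y^{-1}\big(|\theta|+|\theta^o|\big)+|\nabla\theta|+|\nabla\theta^o|\le CY\ell^{-\sigma},\qquad t\ge1 .
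\end{equation}
From $\Phi_t=P_0J_1$ we get $\phi^i_t=\nabla\cdot(\zeta_t\bF+\zeta J-\zeta_y\mathcal RJ_1)$, with zero normal flux at the wall. Equivalently,
\[
\phi^i_t=\nabla\cdot\big(J_0[\phi^i,\theta^i]+M\bg\big),\qquad \bg=\bg_1+\bg_2+\bg_3,
\]
where
\begin{align*}
M\bg_1&=\zeta\big(J-J_0[\phi,\theta]\big),\\
M\bg_2&=\zeta_t\bF-\zeta_y\mathcal RJ_1-m_0\big(\zeta_y\phi+(\zeta_y\Phi)_y+\chi V\zeta_y\Phi\big)e_1,\\
\bg_3&=\chi\big((1-\zeta)\nabla\theta-\nabla\theta^o\big).
\end{align*}
By Proposition~\ref{prop:linear}, it suffices to prove, with $A$ of the stated form, that
\begin{equation}\label{eq:goal}
|\bg|\le A\ell^{-\sigma}(y/\ell)^\iota .
\end{equation}
For $t\le1$ we have $\bg=0$. Let $T_0=T_0(K)\ge2$ be large. Apply \eqref{eq:gradphi} and \eqref{eq:crude} with $T$ replaced by $\min\{T,2T_0\}$, and use Lemma~\ref{lem:finite}. This gives $|\bg|\le C_K\eps$ for $1\le t\le2T_0$. We may therefore assume $t\ge2T_0$.

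\emph{Step 2.} The nonlinear part of the flux is
\[
J-J_0[\phi,\theta]=(m-m_0)(\nabla\phi+\chi V\phi e_1)+\chi m\phi\psi-\chi M(\Theta^{p-1}-1)\nabla\theta .
\]
On the support of $\zeta$, Lemma~\ref{lem:chemical} and \eqref{eq:crude} give $|J|\le C_KMY\ell^{-\sigma}$ and
\[
|\bg_1|\le C_KY^2y\,\ell^{-2\sigma}\le C_KY^2\ell^{-\sigma}(y/\ell)^\iota .
\]
The last inequality uses $\sigma\ge1$.

\emph{Step 3.} The field $\bg_2$ is supported in $K\ell\le y\le2K\ell$. There $|\zeta_t|/M\le CK^\beta$, so
\[
|\bg_2|\le CK^\beta|\Phi|+C(K^\beta+y)\sup_{x'}|\phi|+C_KY\ell^{-\sigma-1}.
\]
For large $T_0$ we have, in this region, $K^\beta\le y$, $1\le d\le CyK^{-\beta/2}$ and $y^{3\iota-\gamma/2}\le K^{\iota-\beta/2}$. Then \eqref{eq:out2} gives
\[
K^\beta|\Phi|+y|\phi|\le\big(C_K\eps+CK^{\iota-1}Y\big)\ell^{-\sigma}.
\]
Increasing $T_0$ so that $C_K/\ell\le K^{-\iota}$, we obtain \eqref{eq:goal} for $\bg_2$.

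\emph{Step 4.} For $y\ge K\ell/4$, the required bound on $\bg_3$ follows from \eqref{eq:crude}. It remains to bound $\nabla\theta^o$ for $y\le K\ell/4$.

Consider the region $\{y\le K\ell,\ t\ge T_0\}$, where $\zeta=1$ and $\cL\theta^o=-\theta\phi$. For large $T_0$, the function $G_1=\ell^{-\sigma-\iota}y^{1+\iota}$ satisfies there
\[
\cL G_1=\Big((1+\iota)(2k-\iota)-\frac{\sigma+\iota}{\beta}\,\frac{y^2}{1+t}\Big)\frac{G_1}{y^2}\ge k\frac{G_1}{y^2},
\]
because $\beta>2$. The source obeys $|\theta\phi|\le C_KY^2\ell^{-2\sigma}\le C_KY^2G_1/y^2$. On the parabolic boundary we have:
\begin{itemize}
\item $\theta^o=0$ at $y=1$;
\item $|\theta^o|\le CK^{-\iota}YG_1$ at $y=K\ell$, by \eqref{eq:crude};
\item $|\theta^o|\le C_K\eps G_1$ at $t=T_0$, by \eqref{eq:crude} and Lemma~\ref{lem:finite}.
\end{itemize}
The maximum principle gives $|\theta^o|\le AG_1$. If $t\ge2T_0$ and $y\le K\ell/4$, the cylinder $Q_{y/2}(x,t)$ lies in this region. So \eqref{eq:P2b} gives $|\nabla\theta^o|\le CAG_1/y$, which completes the proof of \eqref{eq:goal}.
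\end{proof}

\subsection{The complete estimate}
\begin{Cor}\label{cor:closed}
There are $\delta,C_0>0$, independent of $T$, such that \eqref{eq:boot} implies $X(T)\le C_0\eps$.
\end{Cor}
\begin{proof}
Put $\mathcal X=|\Phi|/\varpi+|\phi|/\omega_0$. For $t\le2$, Lemma~\ref{lem:finite} gives $\mathcal X\le C\eps$. By \eqref{eq:out1}, we can fix $K_1\ge2$ such that $\mathcal X\le C\eps+Y/2$ for $y\ge K_1\ell$.

Now let $t\ge2$, $y\le K_1\ell$, $K\ge2K_1$ and $0<r<1/2$. Lemma~\ref{lem:inner} gives $|\Phi|\le A\ell^{-\sigma}$. By periodicity, it also bounds the mean of $|\phi|$ over $B_{ry}(x)\cap\Omega$ by $Cr^{-n}y^{-1}A\ell^{-\sigma}$. Combining this with \eqref{eq:gradphi}, we find
\[
\mathcal X\le C_{K_1}\Big(rY+r^{-n}\big(C_K\eps+CK^{-\iota}Y+C_KY^2\big)\Big).
\]
Choose $r$ small, then $K$ large, and finally $\delta$ small. We get $X(T)\le C\eps+\frac12(\eps+X(T))$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
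\subsection{Local existence and continuation}
\begin{Prop}\label{prop:local}
Admissible data generate a unique solution on a time interval whose length depends only on a bound for $\|u_0\|_\infty+\|\log(w_0/W)\|_{W^{1,\infty}}$. If a solution exists on $[0,T]$, $T\ge0$, and $X(T)<\infty$, then its continuation satisfies
\begin{equation}\label{eq:jump}
\limsup_{h\downarrow0}X(T+h)\le C_1X(T),
\end{equation}
with $C_1$ independent of $T$ and of the solution.
\end{Prop}
\begin{proof}
\emph{Step 1.} In this step and the next, $C$ may depend on $R$ and on the stated bound. Given $0\le\tilde u\le R$ on $\Omega\times(0,h)$, $h\le1$, solve
\[
\cL\Theta=-(\tilde u-U)\Theta,\qquad \Theta|_{y=1}=1,\qquad \Theta(0)=w_0/W.
\]
The maximum principle gives $|\log\Theta|\le C$. Duhamel's formula for the odd extension of $\Theta-1$ gives $|\nabla\Theta|\le C$, and \eqref{eq:P2b} gives $[\nabla\Theta(t)]_{C^{1/2}_x}\le Ct^{-3/4}$.

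With the corresponding $m$ and $v$, we solve $u_t=\nabla\cdot(m(\nabla u+\chi vu))$ with zero flux and initial value $u_0$. To do so, first replace $m$ by $m+1/j$. This uniformly parabolic problem has a bounded nonnegative solution. Lemma~\ref{lem:freeze} applies with constant $E$ and $\Lambda$, uniformly in $j$. It gives
\[
\sup u\le C_*\|u_0\|_\infty+C\sqrt h\,\sup u,
\]
where $C_*$ is the constant in \eqref{eq:fr1}. Thus $u\le R:=2C_*\|u_0\|_\infty$ for small $h$. Local energy estimates let us pass to the limit $j\to\infty$. Estimate (P3), on cylinders of radius $c\sqrt{m_0t}$ and height $t/2$, gives $|\nabla u|\le C(m_0t)^{-1/2}$.

\emph{Step 2.} Take two inputs, and let $B=\sup|\tilde u_1-\tilde u_2|$. Then $|\Theta_1-\Theta_2|\le CtB$ and $|v_1-v_2|\le C\sqrt t\,B$. The difference $f=u_1-u_2$ solves $f_t=\nabla\cdot(m_1(\nabla f+\bg))$ with zero data, where
\[
\bg=\chi v_1f+\chi u_2(v_1-v_2)+(1-m_2/m_1)(\nabla u_2+\chi v_2u_2).
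\]
Since $m_0^{1/2}|\bg|\le C(|f|+B)$, estimate \eqref{eq:fr1} gives $\sup|f|\le C\sqrt h\,(\sup|f|+B)$. So the map $\tilde u\mapsto u$ is well defined and is a contraction for small $h$. The same estimate proves uniqueness.

\emph{Step 3.} Apply \eqref{eq:fr1} to \eqref{eq:pert}, starting at time $T$, and multiply by the bounded weight $\kappa_j=\min\{j,\omega_0(y,T)^{-1}\}$. On each slab $S$ this weight varies by a factor that is bounded independently of $j$ and $T$. Also $\kappa_jm_0^{1/2}U\le C_T$. Hence $B_j=\sup_{\Omega\times[T,T+h]}\kappa_j|\phi|$ satisfies
\[
B_j\le CX(T)+C'\sqrt h\,(1+B_j),
\]
where $C'$ depends on $T$ and on the solution, but not on $j$. Let $j\to\infty$ and then $h\to0$. The function $\Phi$ is estimated by \eqref{eq:fr2} for $y\ge2$, and by its definition for $y\le2$. This proves \eqref{eq:jump}.
\end{proof}

\subsection{Global continuation and asymptotic decay}
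\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $C_0$ so that $X(0)\le C_0\eps$, and choose $\eps_0$ with $(1+C_0C_1)\eps_0<\delta$. Suppose that $X(T)\le C_0\eps$. By \eqref{eq:jump}, assumption \eqref{eq:boot} holds slightly beyond $T$, and Corollary~\ref{cor:closed} restores the bound $C_0\eps$ there.

As long as this bound holds, Lemma~\ref{lem:chemical} controls $\|u\|_\infty+\|\log\Theta\|_{W^{1,\infty}}$ on bounded time intervals away from $t=0$. So the solution extends to the endpoint of any such interval, and the bound persists there by pointwise continuity. Thus the solution is global, and $Y\le C\eps$ for every $T$.

Estimate \eqref{eq:main1} follows from the definition of $X$ and \eqref{eq:psi}. Part (i) follows from \eqref{eq:theta} and \eqref{eq:G2}. For $\sigma=1$, the same bounds give $|\theta|\le C\eps\min\{y/\ell,(y/\ell)^\mu\}$. This implies (ii), since $w-W=y^{-k}\theta$ and $\mu\le\min\{1,k\}$. For (iii), use \eqref{eq:out3} where $y\ge2\ell$. Where $y\le2\ell$, use $|\phi|\le C\eps\ell^{-\sigma}/y$ and Lemma~\ref{lem:inner}.
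\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
We use the original variables. Since $|\lambda'-\lambda|\le\eps\lambda$, formula \eqref{eq:spike} shows that $U_{\lambda'}/U_\lambda$ and $W_{\lambda'}/W_\lambda$ equal $1+O(\eps)$ uniformly. Measured from the spike of mass $\lambda'$, the data therefore satisfy $|\theta_0|\le C\eps$ and $|\phi_0|\le C\eps(1+x_1)^{-2}$. Moreover $\Phi_0=-\int_{x_1}^\infty P_0\phi_0$, so $N_1\le C\eps$. Apply Theorem~\ref{thm:main} with $\sigma=1$.
\end{proof}

\subsection{Lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $w_0=W$ and $u_0=U+\Phi_0'$, where $\Phi_0=c_0\eps(1-\zeta_0(y/2))y^{-\sigma}$. For a small fixed $c_0$, these data satisfy the hypotheses. The solution is planar by uniqueness. By \eqref{eq:out3}, for a large fixed $K$,
\[
\|\phi(t)\|_1\ge|\Phi(K\ell,t)|\ge c_K\eps\ell^{-\sigma}.
\]

Next, $\eta=\log(w/W)$ satisfies $\cL\eta=\eta_y^2-\phi\ge-\phi$. Let $T$ be large, let $L_1=K\ell(2T)$ and $4L_1\le L_2\le\sqrt T$, and put $\varphi=\zeta_0(y/L_2)-\zeta_0(y/L_1)\ge0$. If $K$ is large enough, \eqref{eq:out3} gives, for $T\le t\le2T$,
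\[
-\int y\varphi\phi\dd y=c_0\eps\sigma\int\varphi y^{-\sigma}\dd y+\int(y\varphi)'(\Phi-\Phi_0)\dd y\ge c\eps\int_{L_1}^{L_2}y^{-\sigma}\dd y .
\]
On the other hand,
\[
\int y\varphi\,\cL\eta\dd y=\frac{\mathrm d}{\mathrm dt}\int y\varphi\eta\dd y-\int\big((y\varphi)''+2k\varphi'\big)\eta\dd y .
\]
Here $\|y\varphi\|_1\le CT$ and $\|(y\varphi)''\|_1+\|\varphi'\|_1\le C$. Averaging over $[T,2T]$, we obtain
\[
\sup_{T\le t\le2T,\ y\le2L_2}|\eta|\ge c\eps\int_{L_1}^{L_2}y^{-\sigma}\dd y .
\]
The choice $L_2=4L_1$ gives the lower bound for $w/W-1$. It also gives the one for $\psi=-\nabla\eta$, because $\eta$ vanishes at the wall. If $\sigma=1$, take $L_2=\sqrt T$. Since $\beta>2$, the right-hand side is then at least $c\eps\log T$.
\end{proof}

\appendix
\section{Scalar parabolic estimates}\label{app:scalar}
\subsection{Standard local estimates}
We use three known facts. In (P1) and (P2), $\mathcal P=\partial_t-\Delta+\bb\cdot\nabla$ acts on $Q_r$, and the constants depend on a bound for $r|\bb|$. In (P2) and (P3) the cylinder has full height. The symbol $[\,\cdot\,]_{1/2}$ denotes the parabolic H\"older seminorm.

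\smallskip
\noindent(P1) For bounded $\bg$, the solution of $\mathcal Pf=\nabla\cdot\bg$ with zero parabolic boundary values is continuous on $\overline{Q_r}$, and $|f|\le Cr\sup|\bg|$ \cite[Chapter III]{LSU}.

\smallskip
\noindent(P2) Let $f$ vanish on the part of the wall that meets $\overline{Q_r}$. For $2\le P<\infty$,
\begin{align}
\Big(\frac1{|Q_{r/2}|}\int_{Q_{r/2}}|\nabla f|^P\Big)^{1/P}&\le C_P\sup_{Q_r}\big(r^{-1}|f|+|\bg|\big)\quad\text{if }\mathcal Pf=\nabla\cdot\bg,\label{eq:P2a}\\
\sup_{Q_{r/2}}|\nabla f|+r^{1/2}[\nabla f]_{1/2;Q_{r/2}}&\le C\sup_{Q_r}\big(r^{-1}|f|+r|\mathcal Pf|\big).\label{eq:P2b}
\end{align}
After odd reflection, these are the interior $L^P$ estimates in divergence and nondivergence form, the latter combined with Sobolev embedding; see \cite{Krylov} and \cite[Chapter IV]{LSU}.

\smallskip
\noindent(P3) Let $f_t=\nabla\cdot(m\nabla f+\bb f+\bg)$ in $Q_1$, with zero normal flux on the wall. Suppose that $m$, $1/m$ and $\bb$ are bounded in $L^\infty_tC^{1/2}_x$, with $m>0$. Then \cite{DZ1,DZ2}
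\[
\sup_{Q_{1/2}}|\nabla f|\le C\Big(\sup_{Q_1}|f|+\|\bg\|_{L^\infty_tC_x^{1/2}}\Big).
\]

\subsection{A frozen-coefficient estimate}
\begin{Lem}\label{lem:freeze}
Let $f$ be a bounded weak solution, continuous at positive times, of
\[
f_s=\nabla\cdot\big(m(\nabla f+\bg)\big),\qquad f(0)=f_0,
\]
with zero normal flux at $y=1$. Define $\Phi$ and $\bF$ from $f$ as they were defined from $\phi$. Fix $(x_0,t)$, and let $S=\Omega\cap\{|y-y_0|\le y_0/2\}$. Assume that on $S\times(0,t)$
\[
m_*/E(s)\le m\le m_*E(s),\qquad |\nabla m|\le m\Lambda(s),
\]
where $m_*>0$ is constant, $E\ge1$ is nonincreasing, and $\Lambda\ge1/y_0$. Put
\[
\tau=\int_0^tm(x_0,s)\dd s,\qquad
I=\int_0^t\Big(\frac{m_*}{t-s}\Big)^{1/2}E(s)^{3/2}\sup_S\big(\Lambda|f|+|\bg|\big)\dd s .
\]
Then, with $C$ depending only on $n$ and the torus,
\begin{equation}\label{eq:fr1}
|f(x_0,t)|\le C\min\Big\{\sup_S|f_0|,\ \tau^{-1/2}\sup_S|\bF_0|\Big\}+CI .
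\end{equation}
If $y_0\ge2$, then also
\begin{equation}\label{eq:fr2}
|\Phi(y_0,t)-\Phi_0(y_0)|\le C\min\Big\{\sup_S|\Phi_0|,\ \tau^{1/2}\sup_S|f_0|\Big\}+C\big(1+\sqrt{m_*t}\big)I .
\end{equation}
\end{Lem}
\begin{proof}
Reflect $f$ and $m$ evenly across the wall, and reflect $\bg$ as a vector field. For a compactly supported test function $\Gamma$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm ds}\int f\Gamma=\int f\big(\Gamma_s+m\Delta\Gamma+\nabla m\cdot\nabla\Gamma\big)-\int m\bg\cdot\nabla\Gamma .
\end{equation}
Let $\tau_s=\int_s^tm(x_0,s')\dd s'$, so that $\tau_s\ge m_*(t-s)/E(s)$.

On the universal cover take $\Gamma=\zeta\mathcal K$. Here $\mathcal K=e^{\tau_s\Delta}\delta_{x_0}$, and $\zeta=\zeta_0(4|x-x_0|/y_0)$. Then
\[
\Gamma_s+m\Delta\Gamma=(m-m(x_0,s))\zeta\Delta\mathcal K+m(2\nabla\zeta\cdot\nabla\mathcal K+\mathcal K\Delta\zeta).
\]
We have $|m-m(x_0,s)|\le m_*E\Lambda|x-x_0|$. The functions $|x-x_0|\Delta\mathcal K$, $\nabla\mathcal K$ and $\mathcal K/y_0$ have norm at most $C\tau_s^{-1/2}$ in $L^1(B_{y_0/2}(x_0))$. So the time integral of the right-hand side of \eqref{eq:weak} is bounded by $CI$. The initial term is $\int f_0\Gamma=-\int\bF_0\cdot\nabla\Gamma$, and \eqref{eq:fr1} follows.

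For \eqref{eq:fr2}, work on $\Omega$ itself. Let $\mathbf 1_-=\mathbf 1_{y<y_0}$, $\mathcal E=e^{\tau_s\partial_y^2}\mathbf 1_-$ and $\zeta=\zeta_0(4|y-y_0|/y_0)$. Take the smooth function $\Gamma=\mathbf 1_-+\zeta(\mathcal E-\mathbf 1_-)$. Then $\int f\Gamma\to\Phi(y_0,t)$ as $s\to t$, $\|\Gamma_y\|_1\le C$, and
\[
\Gamma_s+m\Gamma_{yy}=(m-m(x_0,s))\zeta\mathcal E_{yy}+m\big(2\zeta_y\mathcal E_y+\zeta_{yy}(\mathcal E-\mathbf 1_-)\big).
\]
Since $|m-m(x_0,s)|\le Cm_*E\Lambda(|y-y_0|+1)$ on $S$, the $L^1$ norm of this expression is at most $Cm_*E\Lambda(1+\tau_s^{-1/2})$. This gives the error term in \eqref{eq:fr2}. The remaining term is $\int f_0\,\zeta(\mathcal E-\mathbf 1_-)$ at $s=0$. The function multiplying $f_0$ has $L^1$ norm at most $C\tau^{1/2}$ and total variation at most $C$. These give the two bounds in the minimum.
\end{proof}

\section{Weighted Neumann inversion and linear decay}\label{app:linear}
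\subsection{The energy space}
Let $\mathcal G$ be the space of $f\in H^1_{\rm loc}(\overline\Omega)$, modulo constants, with finite norm $(\int M|\nabla f|^2)^{1/2}$. Since $M$ is integrable, truncation and cutoff show that $C_c^\infty(\overline\Omega)$ is dense in $\mathcal G$. For $\phi\in\mathcal G^*$, define $\mathcal N\phi\in\mathcal G$ by
\[
\int M\nabla\mathcal N\phi\cdot\nabla f=\langle\phi,f\rangle,\qquad f\in\mathcal G.
\]
The symbol $\nabla\cdot(M\bg)$ denotes the functional $f\mapsto-\int M\bg\cdot\nabla f$. Suppose that $\phi\in\mathcal G^*$ is given on $C_c^\infty(\overline\Omega)$ by a function with $y\phi\in L^2$. By cutoff, $\langle\phi,f\rangle=\int\phi f$ whenever $f\in\mathcal G$ and $f/y\in L^2$. In particular $\int\phi=0$.

The following bound combines Hardy's inequality with \cite[Lemma B.1]{CXX}, whose argument we recall.

\begin{Lem}\label{lem:neumann}
If $\phi\in\mathcal G^*$ and $y\phi\in L^2$, then $\|M\nabla\mathcal N\phi\|_2\le C\|y\phi\|_2$.
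\end{Lem}
\begin{proof}
The zero mode satisfies $M\partial_yP_0\mathcal N\phi=\int_y^\infty P_0\phi$, and Hardy's inequality applies. For $f=P_{\ne}\mathcal N\phi$, test with $\omega f$, where $\omega=(R+y)^{-\beta}\sim M$. We have $|\omega'|\le\beta\omega/R$. For a large fixed $R$, the transversal Poincar\'e inequality absorbs the term containing $\omega'$. This leaves
\[
\int M\omega|\nabla f|^2\le C\|\phi\|_2\|\omega f\|_2\le C\|\phi\|_2\|M\nabla f\|_2 .\qedhere
\]
\end{proof}

Let $\mathcal H=\mathcal G^*\times L^2$, with $\|Z\|^2=\|\phi\|_{\mathcal G^*}^2+\chi\|\theta\|_2^2$ for $Z=(\phi,\theta)$. Let $\mathcal V\subset\mathcal H$ be the dense subspace on which $y\phi\in L^2$ and $\theta\in H_0^1$, and put
\[
[Z]=\|y\phi\|_2+\|\nabla\theta\|_2+\|\theta/y\|_2 .
\]
The linearized system $\phi_t=\nabla\cdot J_0[\phi,\theta]$, $\cL\theta=-\phi$ corresponds, after complexification, to the form
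\[
\mathfrak a(Z,Z')=\int\Big(\frac\phi U-\chi\theta\Big)\overline{\phi'}+\chi\int\big(\nabla\theta\cdot\nabla\overline{\theta'}+2V\theta_y\overline{\theta'}+\phi\overline{\theta'}\big)
\]
on $\mathcal V$. The coupling terms cancel in the real part, as in \cite{CXX}. Thus
\[
\operatorname{Re}\mathfrak a(Z,Z)=\int\frac{|\phi|^2}U+\chi\int\Big(|\nabla\theta|^2+\frac k{y^2}|\theta|^2\Big)\sim[Z]^2,\qquad |\mathfrak a(Z,Z')|\le C[Z][Z'] .
\]
So $\mathfrak a$ is closed and sectorial with vertex $0$. By \cite[Chapters VI and IX]{Kato}, the associated operator $\mathcal A$ generates a bounded analytic semigroup: $\|\mathcal A^je^{-t\mathcal A}\|\le C_jt^{-j}$ for all $t>0$. Since $[Z]^2\le C\|\mathcal AZ\|\|Z\|$, it follows that
\begin{equation}\label{eq:analytic}
[e^{-t\mathcal A}Z_0]+t\,[\partial_te^{-t\mathcal A}Z_0]+[e^{-t\mathcal A^*}Z_0]\le Ct^{-1/2}\|Z_0\| .
\end{equation}

\subsection{Decay of the density}
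\begin{Lem}\label{lem:L1}
If $(\phi,\theta)=e^{-t\mathcal A}Z_0$, then $\|\phi\|_1\le C(t\ell)^{-1/2}\|Z_0\|$.
\end{Lem}
\begin{proof}
We may take $Z_0$ real. Put $B=t^{-1/2}\|Z_0\|$. By \eqref{eq:analytic},
\begin{equation}\label{eq:tail}
\|\phi\|_1\le CB,\qquad \|\phi\|_{L^1(y>\ell)}\le CB\ell^{-1/2}.
\end{equation}
So we may assume that $t$ is large.

Let $h=\phi/U-\chi\theta$. Testing the equation with $Z'=(\nabla\cdot(M\bg),0)$, $\bg\in C_c^\infty(\Omega)$, gives $\nabla h=-\nabla\mathcal N\phi_t$. By Lemma~\ref{lem:neumann} and \eqref{eq:analytic}, $\|M\nabla h\|_2\le CB/t$. Let $h_0=P_0h|_{y=1}$. We use Hardy's inequality
\begin{equation}\label{eq:hardy}
\frac94\int_1^Ry^{-4}f^2\dd y\le\int_1^Ry^{-2}f_y^2\dd y\qquad\text{if }f(1)=0,
\end{equation}
for the zero mode, and the transversal Poincar\'e inequality for the other modes. They give
\begin{equation}\label{eq:h}
\|U(h-h_0)\|_{L^2(y<2\ell)}\le C\|y^{-1}\nabla h\|_{L^2(y<2\ell)}\le C\ell^{\beta-1}B/t\le CB/\ell .
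\end{equation}

Since $\chi U=2(k+1)y^{-2}$, the operator $\mathcal B=-\Delta+2V\partial_y+\chi U$ annihilates $1/y$. Hence $\vartheta=\theta+\chi^{-1}h_0(1-1/y)$ vanishes at the wall and satisfies
\begin{equation}\label{eq:mode}
\mathcal B\vartheta=-U(h-h_0)-\theta_t,\qquad \phi=\frac{h_0U}y+U(h-h_0+\chi\vartheta).
\end{equation}
By \eqref{eq:analytic}, $\|\theta_t\|_{L^2(y<2\ell)}\le C\ell B/t\le CB/\ell$.

Let $\zeta=\zeta_0(y/\ell)$ and $f=\zeta\vartheta$. Test the first equation in \eqref{eq:mode} with $y^{-2}\zeta^2\vartheta$. Integration by parts gives
\[
\int\big(y^{-2}|\nabla f|^2+(5k-1)y^{-4}f^2\big)\le\frac{CB}\ell\|y^{-2}f\|_2+C\ell^{-4}\int_{\ell<y<2\ell}\vartheta^2 .
\]
By \eqref{eq:hardy}, the left-hand side is at least $\|y^{-2}f\|_2^2$. The last integral is at most $C(\ell^2B^2+\ell h_0^2)$. Therefore $\|U\vartheta\|_{L^2(y<\ell)}\le C(B/\ell+|h_0|\ell^{-3/2})$. With \eqref{eq:h}, \eqref{eq:mode} and the Cauchy--Schwarz inequality, this gives
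\[
\|\phi-h_0U/y\|_{L^1(y<\ell)}\le CB\ell^{-1/2}+C|h_0|/\ell .
\]
Now $\int\phi=0$ and \eqref{eq:tail} imply $c|h_0|\le CB\ell^{-1/2}+C|h_0|/\ell$. For large $t$ we conclude that $|h_0|\le CB\ell^{-1/2}$, and the lemma follows.
\end{proof}

\begin{Prop}\label{prop:linear}
Let $(\phi,\theta)$ solve
\[
\phi_t=\nabla\cdot\big(J_0[\phi,\theta]+M\bg\big),\qquad \cL\theta=-\phi
\]
on $[0,T]$ with zero initial data, and with zero total normal flux and $\theta=0$ at the wall. Assume that $\phi$ and $\nabla\phi$ are bounded and vanish for large $y$, and that $\theta\in L^2(0,T;H^1_0)$. If $|\bg|\le A\ell^{-\sigma}(y/\ell)^\iota$, then $\|\phi(t)\|_1\le CA\ell^{-\sigma}$.
\end{Prop}
\begin{proof}
First let $Z_0=(\nabla\cdot(M\bg_0),0)$ with $|\bg_0|\le y^\iota$. We claim that the first component of $e^{-t\mathcal A}Z_0$ has $L^1$ norm at most
\begin{equation}\label{eq:kernel}
Ct^{-1/2}(1+t)^{-1/2+\iota/\beta}.
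\end{equation}
We always have $\|Z_0\|\le\|M^{1/2}\bg_0\|_2\le C$, so Lemma~\ref{lem:L1} settles the case $t\le1$.

For $t\ge1$, split $\bg_0$ at $y=\ell(t)$. The part supported in $y>\ell$ has $\|Z_0\|\le Ct^{-1/2}\ell^{\iota+1/2}$. For the other part, Lemma~\ref{lem:neumann} gives
\[
|(Z_0,Z')_{\mathcal H}|\le C\|\bg_0\|_{L^2(y<\ell)}[Z']\le C\ell^{\iota+1/2}[Z'].
\]
The adjoint bound in \eqref{eq:analytic} then gives $\|e^{-t\mathcal A/2}Z_0\|\le Ct^{-1/2}\ell^{\iota+1/2}$. In both cases, Lemma~\ref{lem:L1} yields \eqref{eq:kernel}.

Under the stated assumptions, $\phi/U-\chi\theta\in L^2(0,T;H^1)$. Test the two equations with $\mathcal N\phi'$ and $\chi\theta'$, where $(\phi',\theta')\in\mathcal V$. This shows that $Z=(\phi,\theta)$ is the unique variational solution of $Z_t+\mathcal AZ=(\nabla\cdot(M\bg),0)$ with $Z(0)=0$. Duhamel's formula and \eqref{eq:kernel} give
\[
\|\phi(t)\|_1\le CA\int_0^t(t-s)^{-\frac12}(1+t-s)^{-\frac12+\frac\iota\beta}(1+s)^{-\frac{\sigma+\iota}\beta}\dd s\le CA(1+t)^{-\sigma/\beta},
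\]
because $\iota>0$ and $\sigma+\iota<\beta$.
\end{proof}

\end{document}
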